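\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coker}{coker}

\title{On the defect of hypersurfaces with ordinary multiple points}
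\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a hypersurface of degree $d$ in $\PP^n$ whose singularities are
ordinary points of multiplicities $m_p$ has no defect if
$\sum (m_p-1)^r<(d-1)^r$, where $r=\lceil n/2\rceil$. When equality holds, a
hypersurface with defect is a cone or contains a linear space of dimension
$n/2$. The case $n=4$ gives the factoriality conjecture of Polizzi, Rapagnetta
and Sabatino. The proof rests on an interpolation theorem for fat points in
which the dimension of the ambient space does not appear.
\end{abstract}

\section{Introduction}

Let $X\subset\PP^n$, $n\ge3$, be a complex hypersurface of degree $d\ge2$ with
isolated singularities. For $i\le 2n-2$ and $i\neq n-1,n$, the $i$-th Betti
numbers of $X$ and $\PP^n$ agree (\cite[Chapter 5]{Di92}). If $X$ is smooth,
Lefschetz's theorem and Poincar\'e duality give the same for $i=n$. For
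singular $X$ this can fail, and the failure is measured by the \emph{defect}
\[
\delta(X):=b_n(X)-b_n(\PP^n).
\]
When $n=2r$, the vanishing of $\delta(X)$ forces every $r$-dimensional
subvariety of $X$ to be homologous to a multiple of a linear section. When $n=4$
it implies that $X$ is factorial. The defect depends on the position of the
singular points as well as on their type, and a basic problem is to find how
singular $X$ must be in order to have $\delta(X)>0$.

For nodal threefolds in $\PP^4$ the problem was solved by Cheltsov
(\cite{Ch10a}, \cite{Ch10b}), after work of Ciliberto and Di Gennaro
(\cite{CdG04}): at least $(d-1)^2$ nodes are needed, and the extremal threefolds
contain a plane. This theorem has been pursued in two directions. The first is
higher dimension. Kloosterman (\cite{Kl}) showed that a nodal hypersurface with
defect in $\PP^{2r}$ has at least $(d-1)^r$ nodes, assuming a consequence of the
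Eisenbud--Green--Harris conjecture; a proof of that conjecture is given in the
recent preprint \cite{OAI}. The second is higher multiplicity. Polizzi,
Rapagnetta and Sabatino proved that a threefold with ordinary points of
multiplicities $m_p$ is factorial if $\sum m_p<d$, and they proposed the
following bound (\cite[Conjecture D]{PRS}).

\begin{conjecture*}
A hypersurface of degree $d$ in $\PP^4$ with only ordinary multiple points is
factorial as soon as $\sum(m_p-1)^2<(d-1)^2$.
\end{conjecture*}

The linear bound $\sum m_p<d$ was later extended to the defect of hypersurfaces
in $\PP^n$ by Lindner (\cite{Li}), and to threefolds in any smooth fourfold by
Park and Popa (\cite{PP}).

Our main result treats all dimensions and all multiplicities at once, and
describes the extremal case; see Corollary \ref{cor:A}.

\begin{theoremA}
Let $X\subset\PP^n$ be a hypersurface of degree $d$ whose singular locus
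$\Sigma$ consists of ordinary points of multiplicities $m_p$. Set
$r=\lceil n/2\rceil$ and assume that $\delta(X)>0$. Then
\[
\sum_{p\in\Sigma}(m_p-1)^r\ \ge\ (d-1)^r .
\]
If equality holds, then either $X$ is a cone, or $n=2r$ and $X$ contains an
$r$-plane passing through all the points of $\Sigma$.
\end{theoremA}

For every even $n$ and every $m\ge 2$, the bound is attained in infinitely many
degrees by hypersurfaces with $m$-ple points. We actually prove more than
Theorem A: a defect class of Hodge type $(b,n-b)$, with $b\geq n/2$, forces the
inequality with exponent $b$, see Theorem \ref{thm:hodge}.

For $n=4$ we obtain the conjecture above together with its boundary case, see
Corollary \ref{cor:B}.

\begin{corollaryB}
Let $X\subset\PP^4$ have only ordinary multiple points, with
$\sum(m_p-1)^2\le(d-1)^2$. Then $X$ is non-factorial if and only if equality
holds and $X$ either contains a plane or is a cone over a smooth surface whose
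Picard group is not generated by the hyperplane class.
\end{corollaryB}

The defect is the multiplicity of $1$ as a root of the Alexander polynomial of
$X$. The other roots can be handled in the same way, see Theorem
\ref{thm:alexander}.

\begin{theoremC}
If $X\subset\PP^n$ has only ordinary multiple points and
$\sum(m_p-1)^{n/2}<(d-1)^{n/2}$, then the Alexander polynomial of $X$ is
trivial.
\end{theoremC}

As in the nodal case, defect produces a finite scheme which fails to impose
independent conditions on forms of a certain degree. For nodes one then bounds
the length of this scheme from below. This does not suffice for higher
multiplicities, because an $m$-ple point contributes a length of order $m^n$,
while its weight in Theorem A has order $m^r$. We use instead the following
statement, see Theorem \ref{thm:interpolation}. Here $H$ and $E_p$ are the
hyperplane class and the exceptional divisors on the blow-up of $\PP^n$ at
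$\Sigma$.

\begin{theoremD}
Let $\Sigma\subset\PP^n$ be a finite set, over an algebraically closed field of
any characteristic. Let $0\le s_p<t$ be integers and let $b>0$ be rational.
Assume that $(t+b)H-\sum(s_p+b)E_p$ is nef and that
\[
\sum_{p\in\Sigma}(s_p+b)^b<(t+b)^b .
\]
Then a form of degree $t-1$ can be given arbitrary $s_p$-jets at all the points
$p\in\Sigma$ simultaneously.
\end{theoremD}

For $b=n$, in characteristic $0$, this is the Kawamata--Viehweg vanishing
theorem. Theorem D says that one may replace $n$ by any $b$, and so argue as if
the points lay in $\PP^b$.

Two earlier ideas are close to its proof. Frobenius powers were combined with
Hasse derivatives by H\`a and Sivakumar (\cite{HS}) in their proof of Demailly's
conjecture, see also \cite{DH}. The sharing of leading terms of sections among
several points underlies Trusiani's multipoint Okounkov bodies (\cite{Tr}). The
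step we add is to compare the points by means of the quantities
$\deg h-\mult_ph$, which do not increase when $h$ is differentiated. This lets
us bound the share of each point separately.

The paper is arranged as follows. Section \ref{sec:prel} recalls some facts on
blow-ups and cyclic covers. Theorem D is proved in Section \ref{sec:interp} and
Theorem A in Section \ref{sec:lef}. Section \ref{sec:appl} contains Corollary B,
Theorem C and other consequences, and Section \ref{sec:ex} the extremal
examples.

\bigskip
\noindent\textbf{Notation and conventions.}
The ground field is $\CC$, except in Lemmas \ref{lem:push} and \ref{lem:nef} and
in Section \ref{sec:interp}, where it is any algebraically closed field and
$n\ge2$. We write $\eta\colon Y\to\PP^n$ for the blow-up of a finite set
$\Sigma$.

The letter $X$ denotes a hypersurface $V(f)\subset\PP^n$, with $n\ge3$ and
$d=\deg f\ge2$, whose singular locus $\Sigma$ consists of \emph{ordinary}
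multiple points: the projectivized tangent cone at $p$ is a smooth hypersurface
of degree $m_p\ge2$ in $\PP^{n-1}$. Thus the strict transform
$\tX\in|dH-\sum m_pE_p|$ is smooth and meets every $E_p$ transversally. We have
$m_p\le d$, with equality for some $p$ exactly when $X$ is a cone. We set
\[
H^n_0(X):=\coker\{H^n(\PP^n)\to H^n(X)\},
\]
so that $\delta(X)=\dim H^n_0(X)$. Singular cohomology has complex coefficients
unless otherwise stated.

\section{Preliminaries}\label{sec:prel}

\begin{lemma}\label{lem:push}
If $a_p\ge1-n$ for all $p\in\Sigma$, then $\OO_Y(-\sum a_pE_p)$ has no higher
direct images under $\eta$, and its direct image is
$\prod\mathfrak m_p^{\max(a_p,0)}$.
\end{lemma}
\begin{proof}
This is standard. The vanishing follows from the theorem on formal functions,
since $H^i(\PP^{n-1},\OO(a))=0$ for $i>0$ and $a\ge1-n$.
\end{proof}

\begin{lemma}\label{lem:nef}
Let $DH-\sum M_pE_p$ be a nef $\mathbb Q$-divisor, with all $M_p>0$. Then
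\begin{itemize}
\item[$(i)$] $DH-\sum M'_pE_p$ is nef whenever $0\le M'_p\le M_p$;
\item[$(ii)$] $(D+\varepsilon)H-\sum M_pE_p$ is ample for every
$\varepsilon>0$.
\end{itemize}
\end{lemma}
\begin{proof}
The divisor in $(i)$ is nef on each $E_p$, and a curve contained in no $E_p$
meets all of them non-negatively. The divisor in $(ii)$ is a convex combination,
with positive coefficients, of the given one and of $NH-\sum M_pE_p$, which is
ample for $N\gg0$.
\end{proof}

\begin{lemma}\label{lem:polar}
For a hypersurface $X$ as above, $P:=(d-1)H-\sum(m_p-1)E_p$ is nef.
\end{lemma}
\begin{proof}
The partial derivatives of $f$ define sections of $P$, with no common zero off
the exceptional divisors. Their restrictions to $E_p$ span the partial
derivatives of the tangent cone at $p$, and these have no common zero because
$p$ is ordinary.
\end{proof}

For a positive $\alpha\in\frac1d\ZZ$ we put
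\begin{equation}\label{eq:L}
L_\alpha:=\alpha dH-\sum_{p\in\Sigma}\lfloor\alpha m_p\rfloor E_p,\qquad
G_\alpha:=\sum_{\alpha m_p\notin\ZZ}E_p,\qquad
\Delta_\alpha:=\tX+G_\alpha .
\end{equation}
Then $L_1\sim\tX$, $L_{\alpha+1}\sim L_\alpha+\tX$ and
$G_{\alpha+1}=G_\alpha$.

The remaining facts are needed only for Theorem C. The Milnor fibre
$F=\{f=1\}\subset\CC^{n+1}$ is a cyclic cover of degree $d$ of
$U=\PP^n\setminus X$. The \emph{Alexander polynomial} of $X$ is the
characteristic polynomial of the monodromy on
\begin{equation}\label{eq:milnor}
H^{n-1}(F)=H^{n-1}(U)\oplus\bigoplus_{\beta}H^{n-1}(U,\mathbb L_\beta),
\qquad \beta\in\{\tfrac1d,\dots,\tfrac{d-1}d\}.
\end{equation}
Here $\mathbb L_\beta$ is the rank one local system with monodromy
$e^{-2\pi i\beta}$ around $X$. It extends to $Y\setminus\Delta_\beta$.

\begin{theorem}\label{thm:cyclic}
For $\beta$ as in \eqref{eq:milnor}, set
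$h^{a,c}_\beta:=\dim H^c\big(Y,\Omega^a_Y(\log\Delta_\beta)(-L_\beta)\big)$.
Then
\[
\dim H^j(Y\setminus\Delta_\beta,\mathbb L_\beta)=\sum_{a+c=j}h^{a,c}_\beta
\qquad\text{and}\qquad h^{a,c}_\beta=h^{c,a}_{1-\beta}.
\]
\end{theorem}
\begin{proof}
These are the Hodge decomposition and the Hodge symmetry for the eigenspaces in
the cohomology of the normalized cyclic cover of $Y$ defined by
$\tX+\sum m_pE_p\in|dH|$. See \cite[\S3]{EV} and \cite[\S1]{Ar}.
\end{proof}

\section{Interpolation at fat points}\label{sec:interp}

In this section we prove Theorem D, together with a description of the equality
case. Let $S=\Bbbk[x_0,\dots,x_n]$, and let $I_p\subset S$ be the ideal of the
point $p$.

\begin{theorem}\label{thm:interpolation}
Let $0\le s_p<t$ $(p\in\Sigma)$ be integers and let $b>0$ be rational. Assume
that $(t+b)H-\sum(s_p+b)E_p$ is nef and that the map
\[
S_{t-1}\longrightarrow\bigoplus_{p\in\Sigma}
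H^0\big(\OO_{\PP^n}(t-1)\otimes\OO_{\PP^n}/\mathfrak m_p^{s_p+1}\big)
\]
is not surjective. Then
\[
\sum_{p\in\Sigma}(s_p+b)^b\ge(t+b)^b .
\]
If equality holds, then $b$ is an integer and $\Sigma$ lies in a $b$-plane.
\end{theorem}

We keep these hypotheses throughout the section and write
\[
D=t+b,\qquad M_p=s_p+b,\qquad \ell_p=D-M_p=t-s_p\ge1 .
\]
Since $s_p\le t-1$, the space $S_{t-1}$ surjects onto each single summand. So
there are linear functionals $\varphi_p$ on $S_{t-1}$, not all zero, such that
\begin{equation}\label{eq:phi}
\sum_{p\in\Sigma}\varphi_p=0,\qquad
\varphi_p\big((I_p^{s_p+1})_{t-1}\big)=0 .
\end{equation}
By Lemma \ref{lem:nef}$(i)$ we may discard the points with $\varphi_p=0$. This
also suffices for the last assertion, because the inequality for the remaining
points shows that nothing is discarded in the equality case. Hence \emph{we
assume $\varphi_p\ne0$ for all $p$}. In particular $|\Sigma|\ge2$.

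For a nonzero form $h$ and a point $q$, set
\[
c_q(h):=\deg h-\mult_qh .
\]
This function is additive on products. It equals the degree in $\sigma$ of
$h(x+\sigma\hat q)$, where $\hat q$ is a vector representing $q$. The Hasse
derivative $\partial_i^{(a)}h$ is the coefficient of $\tau^a$ in
$h(x+\tau\ee_i)$, where $\ee_0,\dots,\ee_n$ is the standard basis. Since
translations commute, we have
\begin{equation}\label{eq:deriv}
c_q(\partial_i^{(a)}h)\le c_q(h)\quad\text{whenever }\partial_i^{(a)}h\ne0 .
\end{equation}

Now fix $p\in\Sigma$, and choose coordinates in which $p=[1:0:\dots:0]$. Order
the monomials lexicographically, with $x_0>\dots>x_n$, and let
$\nu(h)=\nu_p(h)\in\mathbb N^{n+1}$ be the exponent of the largest monomial of
$h$. Its $0$-th entry is $c_p(h)$. Let $x^v$ be the \emph{smallest} monomial of
degree $t-1$ with $\varphi_p(x^v)\ne0$. Then
\begin{equation}\label{eq:v}
v_1+\dots+v_n\le s_p,\qquad\text{and}\qquad
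\varphi_p(g)\ne0\ \text{ for every form $g$ with }\nu(g)=v .
\end{equation}
The behaviour of $h$ at the other points is recorded by
\[
\kappa(h):=\max_{q\in\Sigma\setminus\{p\}}\frac{c_q(h)}{\ell_q}.
\]
For $u\in\RR_{\ge0}^{n+1}$ define
\[
\gamma(u):=\inf\Big\{\sum_j\lambda_j\kappa(h_j)\ :\
u=\sum_j\lambda_j\nu(h_j)\Big\},
\]
the infimum being over finite families of nonzero forms $h_j$ and real numbers
$\lambda_j\ge0$. Taking the variables as the $h_j$ shows that $\gamma$ is
finite. It is non-negative, convex and positively homogeneous. We write
$\one=(1,\dots,1)$.

\begin{lemma}\label{lem:frobenius}
We have $\gamma(v+\one)\ge1$.
\end{lemma}
\begin{proof}
Suppose that $v+\one=\sum\lambda_j\nu(h_j)$ with
$\lambda:=\sum\lambda_j\kappa(h_j)<1$.

Assume first that the ground field is perfect of positive characteristic, and
let $Q$ be a large power of the characteristic. Put
\[
a_j=\lfloor(Q-1)\lambda_j\rfloor,\qquad
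u=v+\sum_j\big((Q-1)\lambda_j-a_j\big)\nu(h_j),\qquad
h=x^u\prod_jh_j^{a_j}.
\]
The vector $u$ is non-negative and bounded independently of $Q$. It is integral,
being equal to $v+(Q-1)(v+\one)-\sum a_j\nu(h_j)$. We get
\[
\nu(h)=Qv+(Q-1)\one,\qquad \deg h=Q(t+n)-n-1 .
\]
For $q\ne p$ we have $c_q(h)\le Q\lambda\ell_q+O(1)$. Therefore, for large $Q$,
\[
\mult_qh\ \ge\ Q(s_q+n)+Q(1-\lambda)\ell_q-O(1)\ \ge\ Q(s_q+n).
\]
The ideal $I_q$ is generated by $n$ linear forms. By the pigeonhole principle, a
monomial of degree $Q(s_q+n)$ in these forms is divisible by the $Q$-th power of
a monomial of degree $s_q+1$ in them. So $h$ lies in the ideal generated by the
$Q$-th powers of the elements of $I_q^{s_q+1}$.

Let $\mathsf C\colon S\to S$ be the Cartier operator, that is, the additive map
which sends $a\,x^{Qw+(Q-1)\one}$ to $a^{1/Q}x^w$ and all other terms to zero.
It satisfies $\mathsf C(g_1^Qg_2)=g_1\mathsf C(g_2)$. Thus $g=\mathsf C(h)$ is a
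form of degree $t-1$ with $\nu(g)=v$, and $g\in I_q^{s_q+1}$ for all $q\ne p$.
By \eqref{eq:phi} we obtain $\varphi_p(g)=0$, which contradicts \eqref{eq:v}.

In characteristic $0$, choose for each $q$ a coordinate system in which
$q=[1:0:\dots:0]$. Take a finitely generated subring $A\subset\Bbbk$ over which
these coordinate changes, the forms $h_j$ and the functionals $\varphi_q$ are
defined. Enlarge $A$ so that the determinants of the coordinate changes, the
leading coefficients of the $h_j$ and $\varphi_p(x^v)$ are units. Reduce modulo
a maximal ideal of $A$; the residue field is finite. The vectors $\nu(h_j)$ do
not change, the numbers $c_q(h_j)$ do not increase, and \eqref{eq:phi} and
\eqref{eq:v} remain true. Nothing else was used above, so we reach the same
contradiction.
\end{proof}

\begin{proposition}\label{prop:halfspace}
There exist $\theta_1,\dots,\theta_n\in[0,1]$, with $\sum\theta_i\ge b$, having
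the following property. If $h$ is a nonzero form and the maximum of
$c_q(h)/\ell_q$ over $q\in\Sigma$ is attained at $p$, then $u=\nu_p(h)$
satisfies
\begin{equation}\label{eq:halfspace}
u_0\ \ge\ \frac{\ell_p}{M_p}\sum_{i=1}^n\theta_iu_i .
\end{equation}
\end{proposition}
\begin{proof}
The point $w=v+\one$ is interior to $\RR^{n+1}_{\ge0}$, so $\gamma$ has a
subgradient $\xi=(\xi_0,\dots,\xi_n)$ at $w$. By homogeneity
$\xi\cdot u\le\gamma(u)$ for all $u$, with equality at $w$. Using Lemma
\ref{lem:frobenius} we get
\begin{equation}\label{eq:xi}
\xi\cdot w\ge1,\qquad
\xi\cdot\nu(h)\le\kappa(h)\ \text{ for every nonzero form }h .
\end{equation}

\emph{Step 1: $\xi_i\ge0$ for all $i$.} Let $\nu(h)=u$. In any characteristic
the form $h'=\partial_i^{(u_i)}h$ is nonzero and $\nu(h')=u-u_i\ee_i$. Moreover
$\kappa(h')\le\kappa(h)$ by \eqref{eq:deriv}. In a decomposition
$w=\sum\lambda_j\nu(h_j)$, transfer the fraction $1/w_i$ of each weight
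$\lambda_j$ from $h_j$ to $h_j'$. This gives a decomposition of $w-\ee_i$ and
does not increase $\sum\lambda_j\kappa(h_j)$. Hence
\[
\xi\cdot(w-\ee_i)\le\gamma(w-\ee_i)\le\gamma(w)=\xi\cdot w .
\]

\emph{Step 2: upper bounds for the $\xi_i$.} Let $\varepsilon>0$ be rational and
let $N$ be large and divisible. By Lemma \ref{lem:nef}$(ii)$, Serre vanishing
and Lemma \ref{lem:push}, a form of degree $N(D+\varepsilon)$ can be given
arbitrary $NM_q$-jets at the points $q\in\Sigma$. Prescribe the zero jet at
every $q\ne p$, and at $p$ either the jet $1$ or the jet $(x_i/x_0)^{NM_p}$. The
resulting forms have $\kappa\le N(1+\varepsilon)$. Their leading exponents are
$N(D+\varepsilon)\ee_0$ and $N(\ell_p+\varepsilon)\ee_0+NM_p\ee_i$,
respectively. Applying \eqref{eq:xi} and letting $\varepsilon\to0$, we find
\[
D\xi_0\le1,\qquad \ell_p\xi_0+M_p\xi_i\le1\quad(1\le i\le n).
\]
Set $\rho=1-\ell_p\xi_0$. The first inequality gives $\rho\ge M_p/D>0$ and
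$\rho\ge M_p\xi_0$. Together with the second one, this yields
\begin{equation}\label{eq:upper}
\xi_i\le\rho/M_p\qquad(0\le i\le n).
\end{equation}

\emph{Step 3: conclusion.} Put $\theta_i=M_p\xi_i/\rho\in[0,1]$ for
$1\le i\le n$, and let $s=v_1+\dots+v_n\le s_p$. Then
$w_0=t-s=\ell_p+(s_p-s)$. By \eqref{eq:xi} and \eqref{eq:upper},
\[
1\ \le\ \ell_p\xi_0+(s_p-s)\xi_0+\sum_{i=1}^nv_i\xi_i+\sum_{i=1}^n\xi_i
\ \le\ 1-\rho+\frac{\rho}{M_p}\Big(s_p+\sum_{i=1}^n\theta_i\Big).
\]
Hence $\sum\theta_i\ge M_p-s_p=b$. Finally, if $h$ is as in the statement then
$\xi\cdot u\le\kappa(h)\le u_0/\ell_p$. This reads
$\sum_{i\ge1}\xi_iu_i\le\rho u_0/\ell_p$, which is \eqref{eq:halfspace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interpolation}]
Let $T=\{u\in\RR^{n+1}_{\ge0}:\sum u_i=1\}$, with Lebesgue measure normalized by
$\vol T=1$. For each $p\in\Sigma$ fix coordinates as above and numbers
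$\theta_i=\theta_{p,i}$ as in Proposition \ref{prop:halfspace}. Let
$T_p\subset T$ be the subset defined by \eqref{eq:halfspace}. Eliminating $u_0$,
we see that $T_p$ is the simplex
$\sum_{i\ge1}(1+\theta_i\ell_p/M_p)u_i\le1$. Since $1+\theta z\ge(1+z)^\theta$
for $z>0$ and $0\le\theta\le1$, we have
\begin{equation}\label{eq:volume}
\vol T_p=\prod_{i=1}^n\Big(1+\theta_i\frac{\ell_p}{M_p}\Big)^{-1}
\le\Big(\frac{M_p}D\Big)^{\sum\theta_i}\le\Big(\frac{M_p}D\Big)^b .
\end{equation}

To a form $h\in S_e$ associate the following list: for every $p\in\Sigma$ and
every lattice point $u\in eT_p$, the coefficient of $x^u$ in $h$, in the
coordinates attached to $p$. This linear map is injective. Indeed, if $h\ne0$
and $p$ maximizes $c_p(h)/\ell_p$, then $\nu_p(h)\in eT_p$ by Proposition
\ref{prop:halfspace}. Comparing dimensions as $e\to\infty$ gives
\begin{equation}\label{eq:sum}
1\le\sum_{p\in\Sigma}\vol T_p\le\sum_{p\in\Sigma}\Big(\frac{M_p}D\Big)^b,
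\end{equation}
which is the required inequality.

Assume now that equality holds. Then all the inequalities in \eqref{eq:volume}
and \eqref{eq:sum} are equalities. So, for each $p$, the $\theta_i$ belong to
$\{0,1\}$ and their sum is $b$. In particular $b$ is an integer and $b\le n$. We
may assume $b<n$. For small $\varepsilon>0$ set
$T_p(\varepsilon)=T_p\cap\{u_0\le\varepsilon\ell_p\}$. We claim that
\begin{equation}\label{eq:small}
\vol T_p(\varepsilon)\ge C\varepsilon^{b+1}
\end{equation}
with $C>0$ independent of $\varepsilon$. To simplify the notation, say
$\theta_1=\dots=\theta_b=1$, and use $u_0,\dots,u_{n-1}$ as coordinates on $T$.
The claim holds because $T_p(\varepsilon)$ contains the box
\[
\frac{\varepsilon\ell_p}2\le u_0\le\varepsilon\ell_p,\qquad
0\le u_i\le\frac{\varepsilon M_p}{2b}\ \ (1\le i\le b),\qquad
0\le u_i\le\frac1{2n}\ \ (b<i<n).
\]

Let $W_e\subset S_e$ be the space of forms whose listed coefficients vanish for
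all $p$ and all $u\in e(T_p\setminus T_p(\varepsilon))$. As $\sum\vol T_p=1$,
inequality \eqref{eq:small} gives
\[
\liminf_{e\to\infty}\frac{\dim W_e}{\dim S_e}
\ge\sum_p\vol T_p(\varepsilon)\ge C\varepsilon^{b+1}.
\]
If $0\ne h\in W_e$ and $p$ maximizes $c_p(h)/\ell_p$, then
$\nu_p(h)\in eT_p(\varepsilon)$. Therefore $c_q(h)\le\varepsilon e\ell_q$ for
\emph{every} $q\in\Sigma$.

Suppose that $\Sigma$ contains $b+2$ linearly independent points, and take them
as coordinate points. Then every element of $W_e$ has degree at most
$\varepsilon et$ in each of the corresponding $b+2$ variables. Counting
monomials, we obtain $\limsup\dim W_e/\dim S_e\le C'\varepsilon^{b+2}$, with
$C'$ independent of $\varepsilon$. This is a contradiction for small
$\varepsilon$. Hence $\Sigma$ lies in a $b$-plane.
\end{proof}

\section{A sharp Lefschetz-type theorem}\label{sec:lef}

We return to the hypersurface $X$ and to the notation \eqref{eq:L}. Theorem
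\ref{thm:interpolation} gives the following vanishing criterion.

\begin{proposition}\label{prop:vanishing}
Assume that $X$ is not a cone. Let $\alpha\in\frac1d\ZZ$ with $0<\alpha<n$, and
set $b=n-\alpha$. If $H^1(Y,K_Y+L_\alpha)\ne0$, then
$\sum(m_p-1)^b\ge(d-1)^b$. If moreover equality holds, then $b$ is an integer
and $\Sigma$ lies in a $b$-plane.
\end{proposition}
\begin{proof}
Put $t=\alpha d-n$ and $s_p=\lfloor\alpha m_p\rfloor-n$. Then $-n\le s_p<t$ and
\[
K_Y+L_\alpha=(t-1)H-\sum(s_p+1)E_p .
\]
By Lemma \ref{lem:push}, the map in Theorem \ref{thm:interpolation} is not
surjective for the set $\Sigma'=\{p\in\Sigma:s_p\ge0\}$. We have
\[
t+b=\alpha(d-1),\qquad s_p+b\le\alpha(m_p-1).
\]
So $(t+b)H-\sum_{\Sigma'}(s_p+b)E_p$ is nef, by Lemmas \ref{lem:polar} and
\ref{lem:nef}$(i)$. Theorem \ref{thm:interpolation} now gives
\[
\alpha^b\sum_{p\in\Sigma}(m_p-1)^b\ \ge\ \sum_{p\in\Sigma'}(s_p+b)^b\ \ge\
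\alpha^b(d-1)^b .
\]
If the outer terms agree, then $\Sigma'=\Sigma$ and we are in the equality case
of that theorem.
\end{proof}

To relate these groups to the topology of $X$ we use a form of the classical
pole order argument of Griffiths and Dimca, compare \cite{Di90}. Fix
$\beta\in\frac1d\ZZ$ with $0<\beta\le1$, write $G=G_\beta$ and
$\Delta=\Delta_\beta$, and set
\[
\mathcal A^i=\Omega^i_Y(\log G)(-G),\qquad
\mathcal B^i=\Omega^i_Y(\log\Delta)(-\Delta),\qquad
\mathcal C^i=\Omega^i_{\tX}(\log G|_{\tX})(-G).
\]

\begin{lemma}\label{lem:bott}
For $\alpha\in\{\beta,\beta+1,\dots\}$, $0\le i\le n$ and $j\ge2$ we have
$H^j(Y,\mathcal A^i(L_\alpha))=0$.
\end{lemma}
\begin{proof}
We first check that $\mathcal A^i(L_\alpha)$ has no higher direct images. Work
over a neighbourhood of $p\in\Sigma$ and put $a=\lfloor\alpha m_p\rfloor\ge0$.
In the standard charts of the blow-up one sees that
$\Omega^1_Y(\log E_p)=\eta^*\Omega^1_{\PP^n}\otimes\OO_Y(E_p)$. Hence
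$\Omega^i_Y(\log E_p)(L_\alpha-E_p)$ is a direct sum of copies of
$\OO_Y(-(a+1-i)E_p)$, and Lemma \ref{lem:push} applies to it. If $E_p\subset G$,
this is our sheaf. Otherwise $a=\alpha m_p\ge1$, and we use the sequence
\[
0\to\Omega^i_Y(\log E_p)(L_\alpha-E_p)\to\Omega^i_Y(L_\alpha)\to
\Omega^i_{E_p}(a)\to0,
\]
whose last term has no higher cohomology by Bott's formula.

The sheaf $\eta_*\mathcal A^i(L_\alpha)$ is torsion-free and agrees with
$\Omega^i_{\PP^n}(\alpha d)$ off $\Sigma$. So it is a subsheaf of finite
colength in $\Omega^i_{\PP^n}(\alpha d)$. For $j\ge2$ its $j$-th cohomology is
therefore $H^j(\PP^n,\Omega^i_{\PP^n}(\alpha d))$, which vanishes by Bott's
formula.
\end{proof}

\begin{proposition}\label{prop:poles}
For $0\le a\le n-1$ there is a surjection
\[
H^1(Y,K_Y+L_{\beta+a})\longrightarrow H^{a+1}(Y,\mathcal B^{n-a}(L_\beta)).
\]
\end{proposition}
\begin{proof}
Restriction to $\tX$ and residue along $\tX$ give exact sequences
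(\cite[2.3]{EV})
\[
0\to\mathcal B^i\to\mathcal A^i\to\mathcal C^i\to0,\qquad
0\to\mathcal A^{i+1}\to\mathcal B^{i+1}(\tX)\to\mathcal C^i\to0 .
\]
Twist them by $L_\alpha$, with $\alpha\in\{\beta,\beta+1,\dots\}$. By Lemma
\ref{lem:bott}, for $j\ge1$ both maps
\[
H^j(\mathcal B^{i+1}(L_{\alpha+1}))\to H^j(\mathcal C^i(L_\alpha))\to
H^{j+1}(\mathcal B^i(L_\alpha))
\]
are onto. Apply this $a$ times, starting from $\mathcal B^n=\OO_Y(K_Y)$.
\end{proof}

\begin{lemma}\label{lem:gysin}
The Hodge structure $H^n_0(X)$ is pure of weight $n$. It is isomorphic to the
kernel of the Gysin map $H^n(\tX)\to H^{n+2}(Y)$.
\end{lemma}
\begin{proof}
Let $E=\bigsqcup E_p$ and $\mathcal E=E\cap\tX$. Each component of $\mathcal E$
is a smooth hypersurface of dimension $n-2$. So in degrees $n-1$ and $n$ the
cohomology of $\mathcal E$ is spanned by restrictions of powers of the classes
$E_p$, and $H^n(E)\cong H^n(\mathcal E)$. The Mayer--Vietoris sequences of the
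two blow-ups thus give compatible exact sequences of Hodge structures
\[
0\to H^n(\PP^n)\to H^n(Y)\to H^n(E)\to0,\qquad
0\to H^n(X)\to H^n(\tX)\to H^n(\mathcal E)\to0 .
\]
It follows that $H^n_0(X)\cong\coker\{H^n(Y)\to H^n(\tX)\}$.

It remains to see that the composition $H^n(Y)\to H^n(\tX)\to H^{n+2}(Y)$, which
is the cup product with $\tX$, is bijective. For odd $n$ its source and target
vanish. For $n=2r$ it sends the basis $H^r,E_p^r$ to the basis
$dH^{r+1},-m_pE_p^{r+1}$.
\end{proof}

\begin{theorem}\label{thm:hodge}
Assume that $H^n_0(X)$ has a nonzero component of type $(b,n-b)$, with
$b\ge n/2$. Then
\[
\sum_{p\in\Sigma}(m_p-1)^b\ge(d-1)^b .
\]
If equality holds and $X$ is not a cone, then $n=2b$ and there is a $b$-plane
$\Lambda$ with $\Sigma\subset\Lambda\subset X$.
\end{theorem}
\begin{proof}
A cone satisfies the inequality, so we assume that $X$ is not a cone. By Lemma
\ref{lem:gysin} we have $b\le n-1$, and the Gysin map
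$H^{n-b}(\Omega^b_{\tX})\to H^{n-b+1}(\Omega^{b+1}_Y)$ is not injective. This is
the connecting map of the residue sequence, hence
\[
H^{n-b}(Y,\Omega^{b+1}_Y(\log\tX))\ne0 .
\]
Proposition \ref{prop:poles}, with $\beta=1$ and $a=n-b-1$, gives
$H^1(K_Y+L_{n-b})\ne0$. The inequality now follows from Proposition
\ref{prop:vanishing}.

If equality holds, the same proposition provides a $b$-plane
$\Lambda\supset\Sigma$. On its strict transform $\widetilde\Lambda$ we compute
\[
\tX\cdot P^{b-1}\cdot\widetilde\Lambda
=d(d-1)^{b-1}-\sum m_p(m_p-1)^{b-1}
=(d-1)^{b-1}-\sum(m_p-1)^{b-1}.
\]
This number is negative, because $m_p<d$ implies
$(d-1)\sum(m_p-1)^{b-1}>\sum(m_p-1)^b=(d-1)^b$. Since $P$ is nef, we conclude
that $\widetilde\Lambda\subset\tX$, that is, $\Lambda\subset X$.

Write $f=\sum_{i=1}^{n-b}y_ig_i$, where the $y_i$ are linear equations of
$\Lambda$. Then $X$ is singular along $\Lambda\cap\{g_1=\dots=g_{n-b}=0\}$,
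which has dimension at least $2b-n$. Therefore $n=2b$.
\end{proof}

\begin{corollary}\label{cor:A}
Theorem A holds.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:gysin} and Hodge symmetry, $H^n_0(X)$ has a nonzero component
of type $(b,n-b)$ with $b\ge r$. Then
\[
1\le\sum\Big(\frac{m_p-1}{d-1}\Big)^b\le\sum\Big(\frac{m_p-1}{d-1}\Big)^r .
\]
If the last sum is $1$, we are in the equality case of Theorem \ref{thm:hodge}.
\end{proof}

\section{Applications}\label{sec:appl}

We begin with the consequences for algebraic cycles. The vanishing of the defect
has the following integral form.

\begin{proposition}\label{prop:integral}
Let $n=2r$ and $\delta(X)=0$; this is the case if $\sum(m_p-1)^r<(d-1)^r$. Then
$H_{2r}(X,\ZZ)\cong\ZZ$ is generated by the class of a linear section. In
particular, $d$ divides the degree of every $r$-dimensional subvariety of $X$.
\end{proposition}
\begin{proof}
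Let $X'$ be a smooth hypersurface close to $X$. Up to homotopy, $X$ is obtained
from $X'$ by collapsing the local Milnor fibres $F_p$, which are bouquets of
$(n-1)$-spheres (see \cite[Chapter 5, \S4]{Di92}). This gives an exact sequence
\[
0\to H_n(X',\ZZ)\to H_n(X,\ZZ)\to\bigoplus_pH_{n-1}(F_p,\ZZ),
\]
whose first map preserves degrees. The last group is free and the other two have
rank one, so the first map is an isomorphism. By Lefschetz's theorem and
Poincar\'e duality, $H_n(X',\ZZ)$ is infinite cyclic with a generator of degree
$d$. A linear section of $X$ also has degree $d$, hence it generates
$H_n(X,\ZZ)$.
\end{proof}

\begin{corollary}\label{cor:B}
Corollary B holds.
\end{corollary}
\begin{proof}
By \cite[Proposition 4.2]{PRS}, a hypersurface $X\subset\PP^4$ with ordinary
multiple points and $b_4(X)=1$ is factorial. So if $X$ is not factorial, Theorem
A shows that equality holds and that $X$ is a cone or contains a plane. A plane
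is not a complete intersection on $X$, since $d\ge2$. The cone over a smooth
surface in $\PP^3$ is factorial exactly when the hyperplane class generates the
Picard group of the surface (\cite[Example 3.13]{PRS}).
\end{proof}

By a theorem of Grothendieck, a hypersurface which is smooth in codimension $3$
is factorial. We obtain a criterion for the first case which that theorem does
not cover.

\begin{corollary}
Let $W\subset\PP^N$, $N\ge4$, be a hypersurface of degree $d$ whose section by a
general $\PP^4$ has only ordinary multiple points. Let $Z_1,\dots,Z_k$ be the
components of dimension $N-4$ of its singular locus, and let $m_i$ be the
multiplicity of $W$ along $Z_i$. If $\sum\deg Z_i\cdot(m_i-1)^2<(d-1)^2$, then
$W$ is factorial.
\end{corollary}
\begin{proof}
The general threefold section is factorial by Corollary \ref{cor:B}. The variety
$W$ is normal, and the class group of a normal projective variety of dimension
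at least $4$ restricts isomorphically to that of a general hyperplane section
(\cite[Theorem 1]{RS}). So the class group of $W$ is generated by $\OO_W(1)$.
\end{proof}

For $n=3$, Lemma \ref{lem:gysin} gives $H^3_0(X)\cong H^3(\tX)$. Theorem A then
reads as follows.

\begin{corollary}
Let $X\subset\PP^3$ be a surface with only ordinary multiple points which is not
a cone. If $\sum(m_p-1)^2\le(d-1)^2$, then $\tX$ has irregularity zero.
\end{corollary}

Finally, we prove Theorem C.

\begin{theorem}\label{thm:alexander}
If $\sum(m_p-1)^{n/2}<(d-1)^{n/2}$, then $H^{n-1}(F)=0$.
\end{theorem}
\begin{proof}
The hypothesis implies that $X$ is not a cone and that
$\sum(m_p-1)^b<(d-1)^b$ for all $b\ge n/2$. We show that every summand in
\eqref{eq:milnor} vanishes. The first one is dual to
$H^{n+1}_c(U)\cong H^n_0(X)$, which is zero by Theorem A.

Let $0<\beta<1$ and $0\le a\le n-1$. By Serre duality and Proposition
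\ref{prop:poles},
\[
h^{a,n-1-a}_\beta=\dim H^{a+1}(\mathcal B^{n-a}(L_\beta))
\le\dim H^1(K_Y+L_{a+\beta}).
\]
By Proposition \ref{prop:vanishing} this is zero if $a+\beta\le n/2$. The
symmetry in Theorem \ref{thm:cyclic} replaces $a+\beta$ by $n-(a+\beta)$, so
$h^{a,n-1-a}_\beta=0$ for all $a$ and $\beta$. Hence
$H^{n-1}(Y\setminus\Delta_\beta,\mathbb L_\beta)=0$.

The Gysin sequence now gives an injection
\[
H^{n-1}(U,\mathbb L_\beta)\hookrightarrow
\bigoplus_{\beta m_p\in\ZZ}H^{n-2}(E_p\setminus\tX,\mathbb L_\beta).
\]
The space $E_p\setminus\tX$ is finitely covered by the Milnor fibre of the
tangent cone at $p$. This is a bouquet of $(n-1)$-spheres, so it is simply
connected and has no cohomology in degree $n-2$. Therefore the right-hand side
vanishes.
\end{proof}

\section{Extremal examples}\label{sec:ex}

In this section $n=2r$. We show that the hypersurfaces with an $r$-plane
described in Theorem A do have defect and attain the bound, and that they exist
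for every multiplicity.

\begin{proposition}\label{prop:plane}
If $X\subset\PP^{2r}$ contains an $r$-plane $\Lambda$, then $\delta(X)>0$ and
\[
\sum_{p\in\Sigma\cap\Lambda}(m_p-1)^r=(d-1)^r .
\]
\end{proposition}
\begin{proof}
The first assertion follows from Proposition \ref{prop:integral}. Choose
coordinates $y_1,\dots,y_r$, $z_0,\dots,z_r$ with $\Lambda=\{y=0\}$. The
derivatives $\partial f/\partial z_j$ vanish on $\Lambda$. So
$\Sigma\cap\Lambda$ is the common zero set of the $r$ forms
$(\partial f/\partial y_i)|_\Lambda$, which have degree $d-1$. At a point $p$ of
this set they vanish to order at least $m_p-1$. Their terms of order $m_p-1$
have no nontrivial common zero, since such a zero would be a singular point of
the projectivized tangent cone. Hence the intersection multiplicity at $p$ is
$(m_p-1)^r$, and B\'ezout's theorem gives the formula.
\end{proof}

The next construction extends the one given for $r=2$ in
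\cite[Proposition 6.1]{PRS}.

\begin{proposition}\label{prop:examples}
Let $r\ge2$, $m\ge2$, $e\ge1$ and $d=e(m-1)+1$. There is a hypersurface
$X\subset\PP^{2r}$ of degree $d$, containing an $r$-plane, whose singular locus
consists of exactly $e^r$ ordinary $m$-ple points.
\end{proposition}
\begin{proof}
With coordinates as above, take forms $g_1,\dots,g_r$ of degree $e$ in the $z_j$
which meet transversally in a set $\Sigma\subset\Lambda$ of $e^r$ points. Let
$f$ be a general form of degree $d$ in the ideal
\[
(y_1,\dots,y_r)\cdot(y_1,\dots,y_r,g_1,\dots,g_r)^{m-1}.
\]
This ideal contains every $y_i^d$, so $X=V(f)$ is smooth off $\Lambda$ by
Bertini's theorem. The restrictions $(\partial f/\partial y_i)|_\Lambda$ are $r$
general forms of degree $m-1$ in $g_1,\dots,g_r$. Thus the singular locus of $X$
is $\Sigma$.

At $p\in\Sigma$ the $y_i$ and $g_i$ give local coordinates. All the displayed
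generators of the ideal have degree at most $d$. So the tangent cone at $p$ is a
general form of degree $m$ in these coordinates belonging to $(y_1,\dots,y_r)$.
One such form is $\sum_i\big((y_i+g_i)^m-g_i^m\big)$, and it defines a smooth
hypersurface. Hence $p$ is an ordinary $m$-ple point.
\end{proof}

\begin{remark}
These examples show that Theorems A and C are sharp for every even $n$. For odd
$n$, cones of degree $d\ge3$ have defect and give equality in both bounds, but
we do not determine the optimal bound for the other hypersurfaces. The
assumption that the singular points are ordinary cannot be dropped: Koll\'ar's
quartic threefold (\cite[Remark 5.3]{PRS}) contains a plane and has a single
double point.
\end{remark}

\end{document}
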